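\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\U}{\mathcal U}
\newcommand{\N}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\St}{\mathbb S}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\PART}[1]{\bigskip\hrule\medskip\centerline{\bf\large #1}}

\title[Coalescing exponents at arbitrary Poincar\'e rank]{Isomonodromy Deformations with Coalescing Exponents at an Irregular Singularity of Arbitrary Poincar\'e Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

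\begin{document}

\begin{abstract}
We consider an integrable $n\times n$ Pfaffian system with a pole of any order at $z=\infty$, holomorphic in parameters $t$ in a polydisc. The leading coefficients of the differences of its exponents vanish on a locus $\Delta$. Several levels and repeated exponents are allowed, and the leading matrix is not assumed diagonalisable. If these coefficients have no multiple factors, we prove that the formal and canonical solutions are holomorphic at $\Delta$, that the Stokes matrices can be computed at a point of $\Delta$, and that the Stokes entries of coalescing exponents vanish. This extends a theorem of Cotti, Dubrovin and Guzzetti from Poincar\'e rank one to all ranks, and the condition on the leading coefficients is sharp. Without that condition, holomorphy of the formal solution and vanishing of the Stokes entries remain equivalent, and each implies the other conclusions. For the Jimbo--Miwa--Ueno equations of any rank, the Stokes entries vanish exactly when the fundamental solutions are meromorphic at $\Delta$. For $n\ge3$ and irreducible Stokes matrices, they vanish as soon as the coefficient matrix is single-valued around $\Delta$, with no vanishing condition on that matrix.
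\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the integrable $n\times n$ system
\begin{equation}\label{pf}
dY=\omega Y,\qquad \omega=A(z,t)\,dz+\sum_{j=1}^m\Omega_j(z,t)\,dt_j,\qquad d\omega=\omega\wedge\omega .
\end{equation}
Its coefficients are holomorphic for $|z|>R$ and for $t$ in an open polydisc $\U\subset\mathbb C^m$ centred at $0$. At $z=\infty$ they have a pole of bounded but otherwise arbitrary order. The equation $dY/dz=A(z,t)Y$, for a fixed $t$, is called the \emph{frozen system} at $t$.

As long as the exponents at $z=\infty$ stay apart, the deformation theory is classical \cite{JMU,Ma}. Cotti, Dubrovin and Guzzetti \cite{CDG} continued it to points where they coalesce, in the case
\begin{equation}\label{rankone}
A(z,t)=\Lambda(t)+\frac{A_1(t)}z,\qquad \Lambda=\operatorname{diag}(u_1,\dots,u_n),\qquad u_a=u_a(0)+t_a .
\end{equation}
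They assume that the deformation is isomonodromic, that $A_1$ is holomorphic on $\U$, and that
\begin{equation}\label{vanish}
(A_1)_{ab}=O(u_a-u_b)\qquad\text{if } a\neq b,\ u_a(0)=u_b(0).
\end{equation}
For holomorphic $A_1$, condition \eqref{vanish} says that the $\Omega_j$ are holomorphic. Their Theorem 1.1 states that the formal and canonical solutions are then holomorphic on $\U$, that the monodromy data are those of the frozen system at $t=0$, and that the Stokes entries indexed by coalescing eigenvalues are zero. We determine how far this theorem extends.

We first describe the exponents. Let $q_1,\dots,q_s\in z\,\mathcal O(\U)[z]$ be distinct, and put
\[
Q=q_1I_{n_1}\oplus\dots\oplus q_sI_{n_s},\qquad
q_a-q_b=u_{ab}(t)z^{k_{ab}}+\text{lower powers of }z,\qquad u_{ab}\not\equiv0 .
\]
The integer $k_{ab}\geq1$ is the \emph{level} of the pair $(a,b)$, and $r$ denotes the largest level. The \emph{coalescence locus} is $\Delta=\bigcup_{a\ne b}\{u_{ab}=0\}$. A \emph{formal solution} of \eqref{pf} on an open set $W$ has the form
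\[
Y_F=F(z,t)\,z^Le^{Q(z,t)},\qquad F\in GL_n\bigl(\mathcal O(W)((z^{-1}))\bigr),
\]
with $L$ constant and block diagonal. We say that \eqref{pf} has \emph{exponential part} $Q$ if formal solutions exist near every point of $\U^\circ=\U\setminus\Sigma$, for some proper analytic subset $\Sigma\supset\Delta$. This is assumed throughout. It holds, for instance, if $A=A_0(t)+O(z^{-1})$ and the eigenvalues of $A_0$ are holomorphic and generically distinct.

Let $\N(t)$ be the set of ordered pairs $(a,b)$ with $u_{ab}(t)\ne0$, and let $\N=\N(0)$. Pairs $a\neq b$ outside $\N$ are called \emph{coalescing}. A direction $\phi\in\mathbb R$ is \emph{singular} for $(a,b)$ at $t$ if $u_{ab}(t)e^{ik_{ab}\phi}$ is a negative real number.

\begin{definition}
A direction $\theta$ is \textbf{admissible} if $\im\bigl(u_{ab}(t)e^{ik_{ab}\theta}\bigr)\ne0$ for all $(a,b)\in\N$ and all $t\in\U$.
\end{definition}

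We assume that an admissible direction exists. This is true for small $\U$, and in particular on the polydisc of \cite{CDG}, where one takes $\theta=\widetilde\tau-\pi/2$. For admissible $\theta$, let $\theta_-(t)<\theta<\theta_+(t)$ be the nearest directions that are singular at $t$ for a pair of $\N$, with $\theta_\pm=\pm\infty$ if $\N=\emptyset$. Put
\[
\widehat{\mathcal S}_\theta(t)=\Bigl\{\theta_-(t)-\frac{\pi}{2r}<\arg z<\theta_+(t)+\frac\pi{2r}\Bigr\}.
\]
A frozen system with a formal solution has \emph{canonical solutions} $Y_\theta$ and \emph{Stokes factors} $K_\phi$. They are recalled in Section \ref{s:fixed}.

\subsection{Main Results}\hfill

\medskip\noindent{\bf a] The general system \eqref{pf}.}
We call $u_{ab}$ \emph{reduced} if $du_{ab}$ does not vanish identically on any irreducible component of $\{u_{ab}=0\}$.

\begin{theorem}\label{T1}
If all the $u_{ab}$ are reduced, then the following hold.
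\begin{itemize}
\item[(C1)] Every formal solution $Y_F$, given near a point of $\U^\circ$, continues to a formal solution on the whole of $\U$.
\item[(C2)] For every admissible $\theta$ there is a fundamental solution $Y_\theta(z,t)$ of \eqref{pf}, holomorphic in $t\in\U$, which at every $t\in\U$, including $t\in\Delta$, is the canonical solution of the frozen system in the direction $\theta$. It satisfies $Y_\theta\sim Y_F$ in $\widehat{\mathcal S}_\theta(t)$, locally uniformly in $t\in\U$ and in $\arg z$.
\item[(C3)] For admissible $\theta,\theta'$, the Stokes matrix $Y_\theta^{-1}Y_{\theta'}$ is constant. It is the Stokes matrix of the frozen system at $t=0$ with formal solution $Y_F(z,0)$.
\item[(C4)] For every $t\in\U$, every $\phi$ and every coalescing pair $(a,b)$, the block $(K_\phi(t))_{ab}$ is zero.
\end{itemize}
\end{theorem}

Diagonalisability of the leading matrix is a conclusion here. Suppose that $A=z^{r-1}(A_0(t)+O(z^{-1}))$ and that $A_0$ has generically distinct eigenvalues. At a generic point one can take $F=F_0+O(z^{-1})$, where $F_0$ diagonalises $A_0$. By (C1), $F_0$ is holomorphic and invertible on $\U$. So Assumption 1 of \cite{CDG} holds automatically.

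The hypothesis of Theorem \ref{T1} cannot be weakened in terms of levels and leading coefficients.

\begin{proposition}\label{P:sharp}
Suppose that some $u_{ab}$ is not reduced. Then, near a suitable point of $\Delta$, there is a system \eqref{pf} with the same levels and leading coefficients as $Q$ for which {\rm(C1)} and {\rm(C4)} fail. If $k_{ab}=1$, its exponential part can be taken to be $Q$ itself.
\end{proposition}

With no hypothesis on the $u_{ab}$, there is still an exact criterion.

\begin{theorem}\label{T2}
For arbitrary $Q$, the following are equivalent:
\begin{itemize}
\item[(a)] there is a formal solution on a neighbourhood of $t=0$;
\item[(b)] at one point of $\U^\circ$, the blocks of the Stokes factors indexed by coalescing pairs are zero;
\item[(c)] {\rm(C1)--(C4)} hold.
\end{itemize}
\end{theorem}

\begin{corollary}\label{C:exist}
Let $dY/dz=\mathring A(z)Y$ have a formal solution $\mathring F(z)z^Le^{Q(z,0)}$, with $L$ block diagonal. The system and its formal solution are the restrictions to $t=0$ of a germ of system \eqref{pf} and of a formal solution with exponential part $Q$ if and only if the Stokes factors have zero blocks at all coalescing pairs. The germ is unique up to gauge transformations meromorphic at $z=\infty$.
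\end{corollary}

In Poincar\'e rank one the condition in Corollary \ref{C:exist} is empty. In higher rank it is an obstruction, because a coalescing pair may have $q_a(z,0)\ne q_b(z,0)$; see Example \ref{E:obstruction}.

\medskip
We now relate these statements to earlier work. Guzzetti \cite{Gu} and Sabbah \cite{Sa4} gave new proofs of the vanishing of Stokes entries for \eqref{rankone}. Both use the Laplace transform and are confined to rank one. The closest result is due to Sabbah \cite{Sa3}. For $q_a=u_a(t)z$ with arbitrary holomorphic $u_a$, and assuming a formal solution at $t=0$, he proves that restriction to $t=0$ is a bijection on isomorphism classes. Thus Corollary \ref{C:exist} in rank one is his, and so in substance is (a)$\Rightarrow$(b) in rank one. Teyssier \cite{Te} proved injectivity of this restriction for arbitrary connections, which covers the uniqueness in Corollary \ref{C:exist}. Cotti \cite{Co2} obtains formal solutions in rank one under assumptions of holomorphic diagonalisability, transversality and partial non-resonance, and expects generalisations to higher rank. Hertling \cite{He} classifies the case $n=2$ in rank one. We know of no earlier proof of (C1)--(C4) in higher rank, or in rank one for all $n$ without assuming diagonalisability or a formal solution at $\Delta$.

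\medskip\noindent{\bf b] The Jimbo--Miwa--Ueno equations.}
Let all $n_a=1$ and $q_a=\sum_{j=1}^r(x_{a,j}+t_{a,j})z^j$, where the $x_{a,j}$ are constants and the $t_{a,j}$ are the coordinates on $\U$. Then $k_{ab}=r$ and $u_{ab}=u_a-u_b$, where $u_a=x_{a,r}+t_{a,r}$.

In this part \eqref{pf} is given only for $t$ in a small ball $\mathcal V\subset\U\setminus\Delta$. We assume that $A$ is rational in $z$, with poles of fixed positions and bounded orders, that $\Omega=\sum\Omega_jdt_j$ is polynomial in $z$, and that there is a formal solution with $F=I+O(z^{-1})$. Then $\Omega$ is the polynomial part of $F\,d_tQ\,F^{-1}$. These are the isomonodromy deformations of \cite{JMU} with respect to the times at $z=\infty$, and they include \eqref{rankone}.

Fix an admissible $\theta$, and shrink $\mathcal V$ so that $\theta$ is not singular on it. The constant Stokes matrices are
\[
\St_j=Y_{\theta_j}^{-1}Y_{\theta_{j+1}},\qquad \theta_j=\theta+j\pi/r,\qquad j\in\mathbb Z .
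\]
They are called \emph{irreducible} if they leave no coordinate subspace invariant, apart from $0$ and $\mathbb C^n$.

\begin{theorem}\label{T3}
Consider the conditions:
\begin{itemize}
\item[(i)] $(\St_j)_{ab}=0$ for all $j$ and all coalescing pairs $(a,b)$;
\item[(ii)] $Y_\theta$, $A$ and $\Omega$ continue meromorphically in $t$ to the whole of $\U$;
\item[(iii)] $A$ continues to a single-valued meromorphic function of $t\in\U\setminus\Delta$.
\end{itemize}
Then {\rm(i)}$\Leftrightarrow${\rm(ii)}$\Rightarrow${\rm(iii)}. If $n\ge3$ and the $\St_j$ are irreducible, all three are equivalent.
\end{theorem}

In the setting of \cite{CDG}, this removes the hypothesis \eqref{vanish} for irreducible Stokes matrices.

\begin{corollary}\label{C:rankone}
Let \eqref{rankone} be isomonodromic, with $A_1$ holomorphic on $\U$, with $n\geq3$ and with irreducible Stokes matrices. Then {\rm(i)} holds. Moreover, \eqref{vanish} holds if and only if
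\[
(A_1)_{ab}(0)\,(A_1)_{ba}(0)\notin\{1,4,9,\dots\}\qquad\text{for all coalescing pairs }(a,b).
\]
\end{corollary}

Neither $n\geq3$ nor irreducibility can be dropped; see Example \ref{E:two}.

For \eqref{rankone}, the implication (i)$\Rightarrow$(iii) is Theorem 1.2 of \cite{CDG}, and continuation across $\Delta$ is obtained in \cite{Sa3,Co1}. For $n=3$, Degano and Guzzetti \cite{DG} classify the holomorphic Painlev\'e VI branches which satisfy \eqref{vanish}. The implication (iii)$\Rightarrow$(i) appears to be new already in rank one.

\begin{remark}
If $\Omega$ is polynomial in $z$ and holomorphic on $\U$, every solution has the form $Y(z,t)=E(z,t)Y(z,0)$ with $E$ entire and invertible in $z$. The exponents and connection matrices at the finite poles are therefore also those of the frozen system at $t=0$. With this observation, Theorem \ref{T1} contains Theorem 1.1 of \cite{CDG}.
\end{remark}

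\begin{remark}
Two questions are not settled here. If $u_{ab}$ is not reduced and $k_{ab}>1$, we do not decide for which lower order terms of $Q$ all systems satisfy (C1)--(C4). We also do not classify the solutions which satisfy (iii) and have reducible Stokes matrices.
\end{remark}

\subsection{Plan of the Paper}

\begin{itemize}
\item Part I recalls canonical solutions and describes their dependence on $t$ away from $\Delta$.
\item Part II proves Theorems \ref{T1} and \ref{T2} and Corollary \ref{C:exist}. The comparison of canonical solutions along a loop, and the use of the maximum principle to reach $\Delta$, are ideas of \cite[Section 14]{CDG}. We use loops only at generic points of $\Delta$. The other points are reached by showing that the reciprocal of the smallest $|u_{ab}|$ carrying a non-zero Stokes entry of a given level is plurisubharmonic. This function was suggested by the support property of Kontsevich and Soibelman \cite{KS}.
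\item Part III proves Theorem \ref{T3} and Corollary \ref{C:rankone}.
\item Part IV contains the examples and the proof of Proposition \ref{P:sharp}.
\end{itemize}

\PART{PART I: Stokes Phenomenon away from $\Delta$}

\medskip\noindent{\bf Notational Remarks.}
Solutions are defined on the universal covering $\mathcal R$ of $\{|z|>R\}$. The relation $Y\sim Y_F$ means that $Ye^{-Q}z^{-L}$ has the asymptotic expansion $F$. Matrices are divided into blocks of sizes $n_1,\dots,n_s$.

\section{Canonical Solutions and Stokes Factors}\label{s:fixed}

\subsection{Closed sets of pairs}
A set $\PP$ of ordered pairs is \emph{closed} if it is a strict partial order on $\{1,\dots,s\}$. We write $G(\PP)$ for the group of matrices with identity diagonal blocks whose other non-zero blocks are indexed by pairs of $\PP$.

\begin{lemma}\label{L:factor}
Let a closed set $\PP$ be the disjoint union of closed sets $\PP_1,\dots,\PP_p$. Then every $K\in G(\PP)$ is uniquely a product $K_1\cdots K_p$ with $K_i\in G(\PP_i)$. If $\PP'\subset\PP$ is closed, then $K\in G(\PP')$ if and only if all $K_i\in G(\PP')$.
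\end{lemma}

\begin{proof}
Define the length of $(a,b)\in\PP$ as that of the longest chain from $a$ to $b$. For $(a,b)\in\PP_i$, the block $(K_1\cdots K_p)_{ab}$ is $(K_i)_{ab}$ plus a polynomial in blocks of smaller length. Induction on the length gives the first statement. For the second, apply the first to $\PP'=\bigsqcup(\PP'\cap\PP_i)$.
\end{proof}

If $k_{ab}\neq k_{bc}$, or if $u_{ab}+u_{bc}\not\equiv0$, then
\begin{equation}\label{rule}
k_{ac}=\max(k_{ab},k_{bc}),\qquad
u_{ac}=\begin{cases}u_{ab},&k_{ab}>k_{bc},\\ u_{bc},&k_{ab}<k_{bc},\\ u_{ab}+u_{bc},&k_{ab}=k_{bc}.\end{cases}
\end{equation}
Hence the set $\PP_\phi(t)$ of pairs for which $\phi$ is singular at $t$ is closed.

\begin{lemma}\label{L:Nclosed}
The set $\N\cap\PP_\phi(t)$ is closed for all $\phi$ and all $t\in\U$.
\end{lemma}

\begin{proof}
Let $(a,b)$ and $(b,c)$ belong to it. If their levels differ, then $(a,c)\in\N$ by \eqref{rule}. If both have level $k$, then $u_{ab}(t)$ and $u_{bc}(t)$ have the same argument. For admissible $\theta$, the functions $\im(u_{ab}e^{ik\theta})$ and $\im(u_{bc}e^{ik\theta})$ therefore have the same sign at $t$, hence on all of $\U$. Thus $u_{ac}(0)\neq0$.
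\end{proof}

\subsection{Classical results}
We use the following three theorems.

\medskip\noindent{\bf (A) Canonical solutions} \cite{BJL,BV,LR}. \emph{Let a system in the single variable $z$ have a formal solution $Y_F=Fz^Le^{Q(z)}$. Call $\phi$ singular for $(a,b)$ if $q_a\ne q_b$ and the leading term of $q_a-q_b$ is negative on $\arg z=\phi$. There is exactly one family of fundamental solutions $Y_\theta$, indexed by the non-singular directions and locally constant in $\theta$, such that:
\begin{itemize}
\item $Y_\theta\sim Y_F$ on an open sector containing the closure of the interval of non-singular directions around $\theta$;
\item the solutions on the two sides of a singular direction $\phi$ satisfy $Y_{\phi+}=Y_{\phi-}K_\phi$, where $K_\phi-I$ has non-zero blocks only at pairs for which $\phi$ is singular;
\item $Y_{\theta+2\pi}(e^{2\pi i}z)=Y_\theta(z)e^{2\pi iL}$.
\end{itemize}}
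We put $K_\phi=I$ for non-singular $\phi$. Whenever $K_\theta=I$, we write $Y_\theta$ for $Y_{\theta\pm}$.

\medskip\noindent{\bf (B) Sectorial solutions with parameters} \cite[Ch.~II, \S5]{Sa1}, \cite[Ch.~12]{Sa2}. \emph{Let $Y_F$ be a formal solution of \eqref{pf} near $t_*\notin\Delta$. For every direction $\psi$, some fundamental solution of \eqref{pf} is asymptotic to $Y_F$ on a sector around $\psi$, uniformly for $t$ near $t_*$.}

\medskip\noindent{\bf (C) Realisation of Stokes data} \cite{Si,BV}. \emph{Let $\phi_j$ be increasing directions and $J_j$ constant matrices, with $\phi_{j+p}=\phi_j+2\pi$ and $J_{j+p}=e^{-2\pi iL}J_je^{2\pi iL}$. Suppose that $z^Le^QJ_je^{-Q}z^{-L}-I$ is exponentially small on a sector around $\phi_j$, uniformly for $t$ in a polydisc $W$. Then for large $|z|$ and $t\in W$ there are holomorphic invertible matrices $Y^\sharp_j$ with
\[
Y^\sharp_{j+1}=Y_j^\sharp J_j,\qquad Y^\sharp_{j+p}(e^{2\pi i}z)=Y_j^\sharp(z)e^{2\pi iL},\qquad Y_j^\sharp\sim F^\sharp z^Le^Q .
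\]
Here $F^\sharp=I+O(z^{-1})$, and the expansion holds on a sector containing $[\phi_{j-1},\phi_j]$, uniformly in $t$.}

The $Y_j^\sharp$ then solve a system of the form \eqref{pf}. To obtain (C) with the stated dependence on $t$, place the jumps on the half-lines $\arg z=\phi_j$, $|z|\ge R'$. For large $R'$ they are uniformly close to $I$, so the Riemann--Hilbert problem is solved by a Neumann series holomorphic in $t$, as in the proof of \cite[Theorem 1.2]{CDG}.

\medskip
Two formal solutions on a connected set differ by a constant block diagonal right factor $D$. Indeed, the off-diagonal blocks of their ratio vanish because $q_a\neq q_b$. So formal solutions can be continued along paths in $\U^\circ$. Replacing $Y_F$ by $Y_FD$ replaces $Y_\theta$ by $Y_\theta D$ and conjugates the Stokes factors by $D$. The following set is therefore well defined for $t\in\U^\circ$:
\[
\supp(t)=\{(a,b)\ :\ a\neq b,\ (K_\phi(t))_{ab}\ne0\text{ for some }\phi\}.
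\]

\section{Stokes Factors as $t$ Varies}\label{s:vary}

In Sections \ref{s:vary}--\ref{s:psh} the system need not be defined at $\Delta$. We assume only that it is holomorphic, with local formal solutions, on $\U^\circ=\U\setminus(\Delta\cup\Theta)$, where $\Theta$ is a nowhere dense analytic subset of $\U\setminus\Delta$. The intersection of $\U^\circ$ with any polydisc in $\U$ is connected.

\begin{lemma}\label{L:local}
Let $t_*\in\U^\circ$, and let $Y^*_\theta$ be the solution of \eqref{pf} near $t_*$ which equals $Y_\theta$ at $t_*$.
\begin{enumerate}
\item The expansion $Y^*_\theta\sim Y_F$ holds uniformly for $t$ near $t_*$, on a sector as in {\rm(A)}.
\item Let $\phi$ be singular at $t_*$, let $t$ be near $t_*$, and let $\phi_1<\dots<\phi_p$ be the singular directions at $t$ which are near $\phi$. Then
\[
K_\phi(t_*)=K_{\phi_1}(t)\cdots K_{\phi_p}(t).
\]
The canonical solutions at $t$ on the adjacent intervals are $Y^*_{\phi-}K_{\phi_1}(t)\cdots K_{\phi_i}(t)$, for $0\le i\le p$.
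\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi$ lie in the closed interval around $\theta$, and let $\widetilde Y$ be given by (B). Then $Y^*_\theta=\widetilde YC$ with $C$ constant, and $z^Le^QCe^{-Q}z^{-L}\sim I$ at $t_*$ on a sector around $\psi$. Hence $C-I$ has non-zero blocks only where $\operatorname{Re}(u_{ab}(t_*)e^{ik_{ab}\psi})<0$. These inequalities are open in $(\psi,t)$, so (1) follows by compactness.

The set $\PP_\phi(t_*)$ is the disjoint union of the $\PP_{\phi_i}(t)$. Factor $K_\phi(t_*)$ accordingly, by Lemma \ref{L:factor}. Multiplying $Y^*_{\phi-}$ by any partial product does not change its expansion near $\phi$. The solutions obtained in this way have the properties in (A) at $t$, so they are the canonical ones.
\end{proof}

Lemmas \ref{L:factor} and \ref{L:local} give at once the following.

\begin{lemma}\label{L:stable}
Let $t_*\in\U^\circ$, and let $\mathcal M$ be a set of pairs such that $\mathcal M\cap\PP_\phi(t_*)$ is closed for every $\phi$. For $t$ near $t_*$, one has $\supp(t)\subset\mathcal M$ if and only if $\supp(t_*)\subset\mathcal M$.
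\end{lemma}

By Lemma \ref{L:Nclosed} and connectedness, we obtain:

\begin{corollary}\label{C:spread}
If $\supp(t)\subset\N$ for one $t\in\U^\circ$, then this holds for all $t\in\U^\circ$.
\end{corollary}

The corollary also applies to $\N(t_*)$ on a small polydisc centred at any $t_*\in\U$.

\begin{definition}
A point $t_*\in\U$ is \textbf{transparent} if $\supp(t)\subset\N(t_*)$ for all $t\in\U^\circ$ near $t_*$.
\end{definition}

\PART{PART II: Solutions and Stokes Factors at the Coalescence Locus}

\section{Loops around a Generic Point of $\Delta$}\label{s:loop}

In this section and the next, all the $u_{ab}$ are reduced. A point $t_*\in\Delta$ is \emph{generic} if $\Delta$ is smooth there and $du_{ab}(t_*)\ne0$ whenever $u_{ab}(t_*)=0$. The other points of $\Delta$ form an analytic set $Z$ of codimension at least two.

Take a small disc transversal to $\Delta$ at a generic point $t_*$, with coordinate $\tau$. We may move $t_*$ slightly along $\Delta$ without changing $\N(t_*)$, so we may assume that the punctured disc is not contained in $\Theta$. Then the loop
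\[
\gamma:\quad\tau=\rho e^{i\sigma},\qquad \sigma_0\le\sigma\le\sigma_0+2\pi,
\]
lies in $\U^\circ$ for all but countably many small $\rho$. For $(a,b)\notin\N(t_*)$ we have $u_{ab}=w_{ab}\tau+O(\tau^2)$ on the disc, with $w_{ab}\neq0$.

Let $\theta$ be non-singular at $t_*$. Choose $\sigma_0$ so that every pair outside $\N(t_*)$ belongs to one of the sets
\[
\PP^\pm=\bigl\{(a,b)\notin\N(t_*)\ :\ \pm\im\bigl(w_{ab}e^{i\sigma_0}e^{ik_{ab}\theta}\bigr)>0\bigr\}.
\]
These sets are disjoint, and they are closed by \eqref{rule}. Continue the formal solution, and the solution of \eqref{pf} which equals $Y_\theta$ at the base point, along $\gamma$. They return as $Y_FD$ and $Y_\theta M_\theta$, with $D$ block diagonal.

\begin{lemma}\label{L:loop}
For small $\rho$ one has
\begin{equation}\label{loop}
M_\theta K^+K^-=D,\qquad K^\pm\in G(\PP^\pm).
\end{equation}
If $M_\theta=I$, then $K_\theta(t)=I$ for all $t\in\gamma$. The bound on $\rho$ is locally uniform in $\theta$.
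\end{lemma}

\begin{proof}
For small $\rho$, the direction $\theta$ is not singular on $\gamma$ for any pair of $\N(t_*)$. For every other pair, $\arg u_{ab}$ increases strictly along $\gamma$, by $2\pi$ in total. So $\theta$ is singular for that pair at exactly one point of $\gamma$. This point lies on the first half of $\gamma$ for pairs of $\PP^+$, and on the second half for pairs of $\PP^-$. These facts persist for nearby $\theta$.

Let $t_1,\dots,t_p$ be these points, in order. At $t_i$, all the singular directions which meet $\theta$ cross it decreasing. By Lemma \ref{L:local}, the canonical solution in the direction $\theta$ solves \eqref{pf} between crossings, and at $t_i$ it is multiplied on the right by $K_\theta(t_i)$. Let $K^+$ and $K^-$ be the ordered products of these factors over the two halves of $\gamma$. At the end of the loop the canonical solution is $Y_\theta M_\theta K^+K^-$. It belongs to the formal solution $Y_FD$, so it is also $Y_\theta D$. This is \eqref{loop}.

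If $M_\theta=I$, then $K^+=D(K^-)^{-1}$. The off-diagonal blocks of the two sides are indexed by disjoint sets, so $K^+=K^-=I$. Each $\PP^\pm$ is the disjoint union of the corresponding $\PP_\theta(t_i)$. By Lemma \ref{L:factor}, every $K_\theta(t_i)$ is $I$.
\end{proof}

\begin{proposition}\label{P:generic}
If the solutions of \eqref{pf} are single-valued along $\gamma$ for arbitrarily small $\rho$, then $t_*$ is transparent.
\end{proposition}

\begin{proof}
For $\sigma_1\in\mathbb R$, consider the directions $\psi$ with $w_{ab}e^{i\sigma_1}e^{ik_{ab}\psi}<0$ for some $(a,b)\notin\N(t_*)$. They are finite in number modulo $2\pi$, and for all but finitely many $\sigma_1$ modulo $2\pi$ none of them is singular at $t_*$. Fix such a $\sigma_1$. For small $\rho$, Lemma \ref{L:loop} applies to all $\theta$ in fixed neighbourhoods of these directions.

At the point $t$ given by $\tau=\rho e^{i\sigma_1}$, every singular direction of a pair outside $\N(t_*)$ lies in one of these neighbourhoods. Its Stokes factor is therefore trivial. Thus $\supp(t)\subset\N(t_*)$, and Corollary \ref{C:spread} applies.
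\end{proof}

\section{A Maximum Principle for Stokes Factors}\label{s:psh}

For each level $k$ and each $t\in\U^\circ$, put
\[
h_k(t)=\max\bigl\{|u_{ab}(t)|^{-1}\ :\ (a,b)\in\supp(t),\ k_{ab}=k\bigr\},
\]
with $h_k(t)=0$ if there is no such pair. The set $\supp(t)$ jumps as $t$ varies, but the jumps do not affect $h_k$.

\begin{lemma}\label{L:psh}
The function $h_k$ is continuous and plurisubharmonic on $\U^\circ$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the finite set of functions $u_{ab}$ with $k_{ab}=k$. Call $v\in\mathcal C$ \emph{present} at $t$ if $v=u_{ab}$ for some pair of level $k$ in $\supp(t)$. Fix $t_*\in\U^\circ$ and put $\mu=1/h_k(t_*)\in(0,\infty]$. Let $\mathcal E_0=\{v\in\mathcal C:|v(t_*)|<\mu\}$. Let $\mathcal E$ be either $\mathcal E_0$, or $\mathcal E_0\cup\{v\}$ for one $v$ with $|v(t_*)|=\mu$. Let $\mathcal M$ consist of all pairs except those of level $k$ with $u_{ab}\in\mathcal E$.

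We claim that $\mathcal M\cap\PP_\phi(t_*)$ is closed. Let $(a,b)$ and $(b,c)$ belong to it, with $k_{ac}=k$. If only one of them has level $k$, then $u_{ac}$ is its leading coefficient, so $u_{ac}\notin\mathcal E$. If both have level $k$, then $\mu<\infty$ and
\[
|u_{ac}(t_*)|=|u_{ab}(t_*)|+|u_{bc}(t_*)|\geq2\mu,
\]
so again $u_{ac}\notin\mathcal E$.

Now apply Lemma \ref{L:stable}. For $t$ near $t_*$, no element of $\mathcal E_0$ is present. An element $v$ with $|v(t_*)|=\mu$ is present at $t$ exactly when it is present at $t_*$. The remaining elements have larger modulus near $t_*$. So near $t_*$ the function $h_k$ is either zero or the maximum of $|1/v|$ over a fixed finite set of non-vanishing holomorphic functions $v$.
\end{proof}

\begin{proposition}\label{P:all}
If all generic points of $\Delta$ are transparent, then all points of $\U$ are transparent.
\end{proposition}

\begin{proof}
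A plurisubharmonic function extends across a nowhere dense analytic set if it is locally bounded above there, or if the set has codimension at least two \cite{GR}. The function $h_k$ is bounded near each point of $\Theta$, where no $u_{ab}$ vanishes, and near each transparent point. Hence it extends across $\Theta$, then across $\Delta\setminus Z$, and then across $Z$. In particular it is bounded near any $t_*\in\U$. If $u_{ab}(t_*)=0$, then $|u_{ab}(t)|^{-1}>h_{k_{ab}}(t)$ for $t\in\U^\circ$ near $t_*$, so $(a,b)\notin\supp(t)$.
\end{proof}

\section{Fundamental Solutions Holomorphic at $\Delta$, Proof of Theorem \ref{T1}}\label{s:hol}

In this section and the next, \eqref{pf} is holomorphic on $\U$, we have $\U^\circ=\U\setminus\Sigma$, and $Q$ is arbitrary.

Every $t_*\in\U$ has arbitrarily small compact neighbourhoods $B$ containing a compact set $\Gamma\subset\U^\circ$ such that
\begin{equation}\label{max}
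\max_B|f|=\max_\Gamma|f|\qquad\text{for all $f$ holomorphic near }B .
\end{equation}
To see this, choose linear coordinates $(\tau,t')$ centred at $t_*$ such that the $\tau$-axis is not contained in $\Sigma$. Take $B=\{|\tau|\le\rho,\ |t'|\le\rho'\}$ and $\Gamma=B\cap\{|\tau|=\rho\}$, with $\rho'\ll\rho$.

\begin{proposition}\label{P:bc}
If $\supp(t)\subset\N$ for one $t\in\U^\circ$, then {\rm(C1)--(C4)} hold.
\end{proposition}

\begin{proof}
By Corollary \ref{C:spread}, the inclusion holds on all of $\U^\circ$. Fix a formal solution near $t_1\in\U^\circ$ and an admissible $\theta$.

\emph{Step 1: the solution $Y_\theta$.} We have $K_\theta(t)=I$ on $\U^\circ$. By Lemmas \ref{L:local} and \ref{L:factor}, the canonical solution in the direction $\theta$ solves \eqref{pf} near every point of $\U^\circ$. Since $\U$ is simply connected, its germ at $t_1$ extends to a fundamental solution $Y_\theta$ on $\mathcal R\times\U$. Along any path in $\U^\circ$, this solution remains canonical for the continuation of $Y_F$. So $F$ is the expansion of $G=Y_\theta e^{-Q}z^{-L}$, and it is single-valued on $\U^\circ$.

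\emph{Step 2: asymptotics on $\U^\circ$.} Let $t_*\in\U^\circ$, and let $\psi$ be a direction of $\widehat{\mathcal S}_\theta(t_*)$. Then $Y_\theta$ differs from $Y^*_{\psi\pm}$ by Stokes factors $K_\phi(t_*)^{\pm1}$ with $\phi$ between $\theta$ and $\psi$. The non-trivial ones have $|\phi-\psi|<\pi/2r$. For such $\phi$ and for $(a,b)\in\PP_\phi(t_*)$, the function $e^{q_a-q_b}$ is exponentially small near $\arg z=\psi$, uniformly for $t$ near $t_*$. By Lemma \ref{L:local}(1), the expansions $G\sim F$ and $G^{-1}\sim F^{-1}$ hold uniformly near $(\psi,t_*)$.

\emph{Step 3: asymptotics on $\U$.} Now let $t_*\in\U$ be arbitrary. Take a small closed sector around a direction of $\widehat{\mathcal S}_\theta(t_*)$, and take $B$ so small that the sector lies in $\widehat{\mathcal S}_\theta(t)$ for all $t\in B$. By Step 2, the expansion $G\sim\sum F_Nz^{-N}$ is uniform on $\Gamma$.

Suppose that the $F_M$ with $M<N$ are holomorphic on $\U$. This is true for very negative $N$, since they are then zero. The function
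\[
z^N\Bigl(G-\sum_{M<N}F_Mz^{-M}\Bigr)
\]
converges as $z\to\infty$ in the sector, uniformly on $\Gamma$, and hence uniformly on $B$ by \eqref{max}. Its limit extends $F_N$ holomorphically to a neighbourhood of $t_*$. By induction, $F$ is holomorphic on $\U$ and the expansion is locally uniform. The same argument applies to $G^{-1}$. This proves (C1) and the asymptotics in (C2).

\emph{Step 4: the frozen systems.} Let $t_*\in\U$, and let $\phi_j$ be the successive directions singular at $t_*$ for pairs of $\N$. If there are none, then $Y_\theta\sim Y_F$ on all of $\mathcal R$ and we are done. Otherwise choose $\psi_j\in(\phi_{j-1},\phi_j)$, periodically and with $\theta$ among them.

On a small polydisc around $t_*$, no $\psi_j$ is singular for a pair of $\N$. So Steps 1--3 give solutions $Y_{\psi_j}$ which at $t_*$ are asymptotic to $Y_F$ on sectors containing $[\phi_{j-1},\phi_j]$. The constant matrix $Y_{\psi_j}^{-1}Y_{\psi_{j+1}}$ can be evaluated at a nearby point of $\U^\circ$. There it is a product of Stokes factors lying in $G(\N\cap\PP_{\phi_j}(t_*))$, which is a group by Lemma \ref{L:Nclosed}. For these pairs, $u_{ab}(t_*)z^{k_{ab}}$ is the true leading term of $q_a-q_b$ at $t_*$. The periodicity in (A) passes to $t_*$ by continuity.

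By the uniqueness in (A), the $Y_{\psi_j}(z,t_*)$ are the canonical solutions of the frozen system. This completes (C2) and proves (C4). Finally, (C3) follows from (C2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The solutions of \eqref{pf} are single-valued in $t\in\U$. By Propositions \ref{P:generic} and \ref{P:all}, the point $t=0$ is transparent. Now apply Proposition \ref{P:bc}.
\end{proof}

\section{Holomorphic Formal Solutions, Proof of Theorem \ref{T2}}

Proposition \ref{P:bc} is (b)$\Rightarrow$(c), and (c)$\Rightarrow$(a) is trivial. It remains to prove (a)$\Rightarrow$(b).

Fix a level $k$. We say that a Laurent series $\sum\alpha_Nz^{-N}$ has \emph{type} $C$ if $\alpha_N=O(C^NN^{N/k})$ as $N\to+\infty$. A product of two series of type $C$ has type $2C$. The next two lemmas are standard in Gevrey theory \cite{Si,Ra}. We prove them because the dependence of the constants matters.

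\begin{lemma}\label{L:CH}
Let $f_1,\dots,f_p$, with $f_{p+1}=f_1$, be holomorphic on successive overlapping sectors covering a punctured neighbourhood of $\infty$. Suppose that they have a common expansion $\sum\alpha_Nz^{-N}$, and that $f_{j+1}-f_j=O(e^{-\delta|z|^k})$ on a ray in each overlap. Then the series has a type which depends only on $\delta$ and $k$. If the hypotheses are uniform in parameters, so is the estimate.
\end{lemma}

\begin{proof}
Integrate $z^{N-1}f_j$ over the boundary of the region cut out by two successive rays and two circles $|z|=R_1<R_2$. Sum over $j$ and let $R_2\to\infty$. The outer arcs give $2\pi i\alpha_N$, the inner arcs give $O(R_1^N)$, and the rays give $O(\delta^{-N/k}\Gamma(N/k))$.
\end{proof}

\begin{lemma}\label{L:conv}
Let the vector series $P=\sum_{N\ge0}P_Nz^{-N}$ have type $C$ and satisfy $zP'=\mathcal AP$, where $\mathcal A=\sum_{j\le k}\mathcal A_jz^j$ converges for large $|z|$. If $eC^k\|\mathcal A_k\|<1$, then $P$ converges for large $|z|$.
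\end{lemma}

\begin{proof}
Choose $\rho$ with $\sum_j\|\mathcal A_j\|\rho^j<\infty$. The equations $P_N=-N^{-1}\sum_j\mathcal A_jP_{N+j}$, for $N\ge N_0$, say that the tail $x=(P_N)_{N\geq N_0}$ solves $x=Tx+y$, where $y_N=O(\rho^N)$. In the supremum norm with weights $w_N$,
\[
\|T\|\le\sup_{N\geq N_0}\ \frac1N\sum_{N_0-N\le j\le k}\|\mathcal A_j\|\,\frac{w_{N+j}}{w_N}.
\]
For $w_N=\rho^N$, this bound tends to $0$ as $N_0\to\infty$. For $w_N=C^NN^{N/k}$, we have $w_{N+j}/w_N\sim C^j(eN)^{j/k}$ when $0<j\le k$, and $w_{N+j}/w_N\le\rho^j$ when $j\le0$ and $N_0$ is large. The bound then tends to $eC^k\|\mathcal A_k\|<1$. So for large $N_0$, the map $T$ is a contraction in both spaces. The unique solution in the larger space lies in the smaller one, which means $P_N=O(\rho^N)$.
\end{proof}

\begin{proof}[Proof of {\rm(a)}$\Rightarrow${\rm(b)}]
Let $Y_F$ be a formal solution near $t=0$. It suffices to show, for each level $k$, that $\supp(t)$ contains no coalescing pair of level $k$ when $t\in\U^\circ$ is close to $0$. Choose non-zero numbers $p_a$ such that, for $a\neq b$, one has $p_a=p_b$ exactly when $k_{ab}<k$. Put
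\[
\Pi=\bigoplus_a p_aI_{n_a},\qquad P_F=F\Pi F^{-1}.
\]

\emph{Step 1: a type independent of $t$.} Near $t_*\in\U^\circ$, the functions $Y^*_\theta\Pi(Y^*_\theta)^{-1}$ have the expansion $P_F$. Their jump at a singular direction $\phi$ is
\[
Y^*_{\phi-}\,[K_\phi(t_*),\Pi]\,(Y^*_{\phi+})^{-1}.
\]
The commutator involves only pairs of $\PP_\phi(t_*)$ of level at least $k$. So the jump is $O(e^{-\delta|z|^k})$ on the ray $\phi$, for some $\delta>0$, uniformly near $t_*$. By Lemma \ref{L:CH}, the coefficients of $P_F$ satisfy a uniform bound $O(C^NN^{N/k})$ on the set $\Gamma$ attached to the point $0$. They are holomorphic near $0$, so by \eqref{max} the same bound holds on $B$.

\emph{Step 2: removing the other pairs.} Write $a\approx b$ if $q_a-q_b$ has degree at most $k$ and its coefficient of $z^k$ vanishes at $t=0$. This is an equivalence relation. Fix $t\in\U^\circ$ close to $0$. Let $K^\flat_\phi$ be obtained from $K_\phi(t)$ by deleting the blocks with $a\not\approx b$.

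Apply (C) at this fixed $t$, separately for each class. We obtain a system $Y'=A^\flat Y$, block diagonal with respect to the classes, with formal solution $F^\flat z^Le^Q$, where $F^\flat=I+O(z^{-1})$, and with Stokes factors $K_\phi^\flat$. Let $Y_\theta^\flat$ be its canonical solutions.

The functions $H_\theta=Y_\theta(Y^\flat_\theta)^{-1}$ have the expansion $H=F(F^\flat)^{-1}$, and
\[
H_{\phi+}-H_{\phi-}=Y_{\phi-}\,(K_\phi-K^\flat_\phi)\,(Y^\flat_{\phi+})^{-1}.
\]
A pair with $a\not\approx b$ either has level greater than $k$, or has level $k$ and $u_{ab}(0)\neq0$. Hence the jumps of $H_\theta$, and with them those of $H_\theta^{-1}$, are $O(e^{-\delta_0|z|^k})$ on the singular rays, with $\delta_0>0$ independent of $t$. By Lemma \ref{L:CH} and Step 1, the series
\[
P^\flat=F^\flat\Pi(F^\flat)^{-1}=H^{-1}P_FH
\]
has a type $C'$ independent of $t$. The constant implied in the estimate may depend on $t$.

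\emph{Step 3: convergence.} Restrict to one class, and let $a_0$ belong to it. On this class,
\[
z\,\partial_zP^\flat=\bigl[zA^\flat-z\,\partial_zq_{a_0},\,P^\flat\bigr],\qquad zA^\flat-z\,\partial_zq_{a_0}=kT(t)z^k+O(z^{k-1}).
\]
Here $T(t)$ is diagonal, and its entries are the coefficients of $z^k$ in $q_a-q_{a_0}$. Thus $T(0)=0$. For $t$ close enough to $0$, Lemma \ref{L:conv} shows that $P^\flat$ converges.

Consequently the matrices $P^\flat Y^\flat_\theta\Pi^{-1}$ solve $Y'=A^\flat Y$. They are asymptotic to $F^\flat z^Le^Q$, and they are connected by the matrices $\Pi K^\flat_\phi\Pi^{-1}$. By the uniqueness in (A), $K_\phi^\flat$ commutes with $\Pi$. A coalescing pair of level $k$ has $a\approx b$ and $p_a\ne p_b$. Hence $(K_\phi(t))_{ab}=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:exist}]
Necessity is (a)$\Rightarrow$(C4). Conversely, suppose that the given Stokes factors have zero blocks at coalescing pairs. They then lie in the groups $G(\PP_\phi(0))$, so (C) applies to them on a small polydisc. The ratio $H(z)$ of the given canonical solutions to the $Y_j^\sharp(z,0)$ does not depend on the sector. It is single-valued and of polynomial growth, hence meromorphic at $\infty$. The matrices $H(z)Y^\sharp_j(z,t)$ define the required germ.

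Two such germs have the same Stokes matrices, by (C3). By (C2), the ratio of their canonical solutions is a gauge transformation, meromorphic at $z=\infty$ and holomorphic in $t$.
\end{proof}

\PART{PART III: Isomonodromy Deformation Equations}

\section{Proof of Theorem \ref{T3} and Corollary \ref{C:rankone}}

We use the notation of case b] of the Introduction. If $\theta$ is not singular at $t$, then $\St_j$ is the ordered product of the Stokes factors between $\theta_j$ and $\theta_{j+1}$. The corresponding sets $\PP_\phi(t)$ form a partition of the closed set
\[
\PP^j=\{(a,b):\im(u_{ab}(t)e^{ir\theta_j})>0\}.
\]
For admissible $\theta$, the set $\N\cap\PP^j$ is closed and does not depend on $t$. By Lemma \ref{L:factor}, condition (i) is therefore equivalent to $\supp(t)\subset\N$ on $\mathcal V$.

Similarly, the span of the $e_a$, $a\in\mathcal I$, is invariant under all the $\St_j$ if and only if
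\[
\supp(t)\subset\{(a,b):b\in\mathcal I\Rightarrow a\in\mathcal I\}.
\]
By Lemma \ref{L:stable}, irreducibility depends neither on $\theta$ nor on the point of $\U^\circ$.

\subsection{Proof of (i)$\Rightarrow$(ii)}
We use the following theorem on Birkhoff factorisation with parameters \cite{Ma}, \cite[Ch.~I, \S5]{Sa1}.

\emph{Let $\Phi(z,t)$ be holomorphic and invertible for $z$ in an annulus and $t$ in a connected open set $W$. Suppose that for one $t$ it factors as $H^{-1}E$, where $E$ extends holomorphically and invertibly to the inside of the annulus, $H$ extends likewise to the outside, and $H(\infty)=I$. Then it factors uniquely in this way for all $t$ outside a hypersurface, and the factors are meromorphic in $t\in W$.}

Let $W\Subset\U$ be a polydisc, and shrink $\mathcal V$ so that $\mathcal V\subset W$. By (i), $\St_j\in G(\N\cap\PP^j)$. For these pairs $e^{q_a-q_b}$ is exponentially small near $\arg z=\theta_j+\pi/2r$, uniformly on $W$. So (C) gives matrices $Y_j^\sharp(z,t)$, for $t\in W$, with jumps $\St_j$ on these rays.

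For $t\in\mathcal V$ we have $Y_{\theta_j}\sim Y_F$ on $|\arg z-\theta_j|\le\pi/2r$, by the argument of Step 2 of Proposition \ref{P:bc}. Hence $H=Y_{\theta_j}(Y^\sharp_j)^{-1}$ is independent of $j$, holomorphic at $\infty$, and equal to $I$ there.

Fix $t_1\in\mathcal V$. For $t\in\mathcal V$, the matrix $E=Y_\theta(z,t)Y_\theta(z,t_1)^{-1}$ solves $d_tE=\Omega E$ with $E|_{t=t_1}=I$. It is therefore entire and invertible in $z$. The matrix
\[
\Phi(z,t)=Y_0^\sharp(z,t)\,Y_\theta(z,t_1)^{-1},\qquad t\in W,
\]
is single-valued for large $|z|$, because $Y_0^\sharp$ and $Y_\theta$ have the same monodromy. On $\mathcal V$ it equals $H^{-1}E$. So $E$ continues meromorphically to $W$, and so do
\[
Y_\theta=E\,Y_\theta(z,t_1),\qquad A=\partial_zE\,E^{-1}+E\,A(z,t_1)E^{-1},\qquad\Omega=d_tE\,E^{-1}.
\]
Since $W$ can be taken arbitrarily large in $\U$, this proves (ii). \qed

\subsection{The converse implications}
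Clearly (ii) implies (iii). Assume (iii), and let $\Theta$ be the polar set in $\U\setminus\Delta$ of the coefficients of $A$. The coefficients of $F=I+O(z^{-1})$ are polynomials in those of $A$, in $t$ and in the $1/u_{ab}$. So $F$ and $\Omega$ are holomorphic and single-valued on $\U^\circ=\U\setminus(\Delta\cup\Theta)$, and all the equations persist there. Sections \ref{s:vary}--\ref{s:psh} apply, with $D=I$ in \eqref{loop}.

By Propositions \ref{P:generic} and \ref{P:all} and Corollary \ref{C:spread}, condition (i) holds as soon as the solutions are single-valued along the small loops $\gamma$ of Section \ref{s:loop}. This proves (ii)$\Rightarrow$(i).

Now assume only (iii), with $n\ge3$ and irreducible Stokes matrices. At a generic point $t_*$ of $\Delta$, the only pairs outside $\N(t_*)$ are one pair $(a,b)$ and its opposite. Choose a new direction $\theta$ and an angle $\sigma_0$ as in Section \ref{s:loop}. Then every $\theta_j=\theta+j\pi/r$ satisfies the same requirements. Let $M_j=M_{\theta_j}$, and let $\St_j$ be the Stokes matrices for these directions at the base point of $\gamma$. By \eqref{loop}, up to exchanging $a$ and $b$,
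\[
M_j^{-1}=(I+x_jE_{ab})(I+y_jE_{ba}),
\]
where $E_{ab}$ is the matrix unit. The matrix $M_j^{-1}-I$ is zero outside the rows and columns $a,b$, and there it equals
\[
\begin{pmatrix}x_jy_j&x_j\\ y_j&0\end{pmatrix}.
\]
So its image $V_j$ is one of $0$, $\langle e_a\rangle$, $\langle e_b\rangle$ and $\langle e_a,e_b\rangle$.

The relation $Y_{\theta_{j+1}}=Y_{\theta_j}\St_j$ gives $M_{j+1}=\St_j^{-1}M_j\St_j$, hence $\St_jV_{j+1}=V_j$. The diagonal entries of $\St_j$ are $1$, so $\St_j$ cannot map one coordinate line onto another. Thus all the $V_j$ are equal, and this subspace is invariant under all the $\St_j$. It is proper because $n\ge3$, so it is zero. Therefore $M_j=I$, and (i) follows. This completes the proof of Theorem \ref{T3}. \qed

\subsection{Proof of Corollary \ref{C:rankone}}
Condition (iii) holds, and hence so do (i) and (ii). For \eqref{rankone},
\[
\Omega=z\,d\Lambda+\sum_{a\ne b}(A_1)_{ab}E_{ab}\;d\log(u_a-u_b).
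\]
Fix $z$, and restrict to a disc transversal to $\{u_a=u_b\}$ at a generic point. We get a Fuchsian singularity with residue
\[
X=(A_1)_{ab}E_{ab}+(A_1)_{ba}E_{ba},
\]
and by (ii) its monodromy is trivial. So the eigenvalues of $X$ are integers, and $(A_1)_{ab}(A_1)_{ba}=l^2$ for an integer $l\geq0$. The set $\{u_a=u_b\}\cap\U$ is connected and contains $0$, so $l^2=(A_1)_{ab}(0)(A_1)_{ba}(0)$ by continuity.

If $l=0$, then $X$ is nilpotent, so the monodromy is conjugate to $e^{2\pi iX}$. Hence $X=0$, which is \eqref{vanish} for this pair. Conversely, \eqref{vanish} gives $l=0$. \qed

\PART{PART IV: Examples}

\section{Sharpness of the Hypotheses}

\begin{example}[Proof of Proposition \ref{P:sharp}]
Let $u_{ab}$ be non-reduced, and put $k=k_{ab}$. Near a suitable point of $\Delta$ we have $u_{ab}=f^p$, where $p\geq2$, $f$ vanishes at the point, and $df\ne0$. Put
\[
q=f^pz^k,\qquad w=fz^{k/p},\qquad\lambda=k+k/p .
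\]
The matrix
\[
Y=\begin{pmatrix}z^{-\lambda}e^q&\ z^{-\lambda}e^q\int_0^w\xi^pe^{-\xi^p}d\xi\\[2pt]0&1\end{pmatrix}
\]
solves the system with
\[
\omega=\begin{pmatrix}dq-\lambda\,dz/z&\ f^p\bigl(df+\tfrac kp\,f\,dz/z\bigr)\\[2pt]0&0\end{pmatrix}.
\]
This system is integrable and holomorphic in $t$. For $f\ne0$ it has the formal solution
\[
\begin{pmatrix}1&y\\0&1\end{pmatrix}\begin{pmatrix}z^{-\lambda}e^q&0\\0&1\end{pmatrix},\qquad
y=-\frac fp\,z^{-k}-\frac{f^{1-p}}{p^2}\,z^{-2k}+\cdots .
\]
The projector $F\operatorname{diag}(1,0)F^{-1}$ does not depend on the choice of formal solution, and its $(1,2)$ entry is $-y$. This entry has a pole at $f=0$. So condition (a) of Theorem \ref{T2} fails, and therefore so do (C1) and (C4).

To insert this example into the given data, add the polynomial $q_a-q_b-u_{ab}z^k$ to $q_b$ and to every $q_c$ with $k_{bc}<k$. This polynomial has degree less than $k$, and it is zero if $k=1$. The change preserves all levels and leading coefficients, and afterwards $q_a-q_b=q$. Now multiply $Y$ by $e^{q_b}$, and take the direct sum with scalar systems $dY=dq_c\,Y$ to reach the multiplicities $n_c$. \qed

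For $k=1$, the matrix $A$ in this example has the form $\Lambda+A_1/z$, with $\Lambda$ diagonal and $(A_1)_{12}=f^{p+1}/p=O(u_1-u_2)$. So Theorem 1.1 of \cite{CDG} fails if the linearity of the eigenvalues is simply dropped.
\end{example}

\begin{example}\label{E:obstruction}
Let $n=2$ and $q_1-q_2=tz^2+z$. The leading coefficient $t$ is reduced, so Theorem \ref{T1} applies to every system \eqref{pf} with this exponential part. The frozen system at $t=0$ has the distinct exponents $q_1(z,0)\neq q_2(z,0)$, and yet (C4) forces its Stokes matrices to be trivial.
\end{example}

\begin{example}\label{E:two}
Let $n=2$ in \eqref{rankone}, with $u_1(0)=u_2(0)$ and constant $A_1=\kappa(E_{12}+E_{21})$. The system
\[
\omega=d(z\Lambda)+A_1\,d\log\bigl(z(u_1-u_2)\bigr)
\]
is integrable, and $A_1$ is holomorphic everywhere. The monodromy around $\Delta$ has eigenvalues $e^{\pm2\pi i\kappa}$. For $\kappa\notin\mathbb Z$, condition (ii) fails, and hence so does (i), although (iii) holds. In this case both off-diagonal positions occur in the Stokes matrices: otherwise one factor in \eqref{loop} would be trivial and the monodromy would be unipotent. So the Stokes matrices are irreducible, and the hypothesis $n\geq3$ is needed. Direct sums with diagonal systems give reducible counterexamples for every $n\geq3$.
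\end{example}

\end{document}
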